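\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Canonical symmetric squares]{A short proof of projective normality for canonical symmetric squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Two classical theorems describe the canonical model of a non-hyperelliptic curve $C$. According to Noether it is projectively normal, and according to Petri its ideal is generated by quadrics except when $C$ is trigonal or a smooth plane quintic \cite[Chapter III]{acgh}. Sheridan discovered that Petri's exceptions reappear when one asks for Noether's theorem on the symmetric square $C_2$. The purpose of this note is to give a short proof of his result.

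\begin{theoremalpha}[{\cite[Theorem A]{sheridan}}]\label{main}
Let $C$ be a smooth complex projective curve of genus $g\geq 2$. The canonical bundle of $C_2$ embeds it as a projectively normal surface precisely when $C$ is not hyperelliptic, not trigonal, and not a smooth plane quintic.
\end{theoremalpha}

Every line bundle $L$ on $C$ gives rise to a line bundle $N_L$ on $C_2$ (see \S\ref{sym}), and $N_{K_C}$ is the canonical one. In \cite{sheridan}, the sufficiency in Theorem \ref{main} is deduced from a statement about $N_L$ for very ample $L$ whose ideal is generated by quadrics and which satisfy
\begin{equation}\label{bound}
\deg(L)\geq 2g+2-2h^1(C,L)-\Cliff(C). \tag{$*$}
\end{equation}
Our proof does not pass through that statement. We recover it separately, in a form which needs no bound on the degree.

\begin{theoremalpha}\label{general}
Suppose that $L$ embeds $C$ as a projectively normal curve whose ideal is generated by quadrics, and that $h^1(C,L)\leq 1$. Then $N_L$ embeds $C_2$ as a projectively normal surface.
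\end{theoremalpha}

This contains \cite[Theorem C]{sheridan}. Indeed, Green and Lazarsfeld \cite[Theorem 1]{green-laz} show that a very ample $L$ with $\deg(L)\geq 2g+1-2h^1(C,L)-\Cliff(C)$, and in particular one satisfying \eqref{bound}, is normally generated and has $h^1(C,L)\leq 1$.

More is known when $L$ is sufficiently positive. Yoon and Seo \cite{yoon-seo} then obtain property $N_p$ for Hilbert schemes of two points, and Agostini and Park \cite[Theorem C]{ago-park} obtain projective normality for Hilbert schemes of any number of points on a curve or surface. Niu and Wei \cite{niu-wei} give effective results for a different family of line bundles on symmetric products, denoted $T_L$ below. These theorems do not reach the canonical bundle.

The proof in \cite{sheridan} uses regularity to reduce to degrees $2$, $3$ and $4$, and treats each by its own method. Degree $2$ is a piece of multilinear algebra from \cite{thesis}, which we keep and write out in full. Most of the effort goes into degree $3$, which calls for a filtration of a kernel bundle, an ampleness criterion of Kouvidakis, and a semistability argument building on work of Camere and Mistretta.

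We treat all degrees $\geq 3$ at once. For $x\in C$, the curve $C_x=\{x+p : p\in C\}$ splits the canonical class of $C_2$ into \emph{two ample pieces},
\[
K_{C_2}=C_x+N_{K_C(-x)},
\]
as soon as $C$ is neither hyperelliptic nor trigonal. The irregularity of $C_2$ obstructs the lifting of bicanonical sections from a canonical curve, but by Kodaira vanishing there is no obstruction to lifting them from either piece. On each piece, the multiplication map we need is surjective by Green's $H^0$-lemma. The general technique of splitting a multiplier and restricting to curves is familiar from Gallego and Purnaprajna \cite{gall-purna}, and both the curves $C_x$ and Green's lemma occur in the filtration argument of \cite{sheridan}. What we add is that this particular splitting makes them sufficient. Beyond the classical theory of curves, the proof of Theorem \ref{main} uses only Serre duality, Bertini's theorem and Kodaira vanishing.

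Notation and Green's lemma are in \S\ref{setup}. In \S\ref{proofs} we prove Theorem \ref{main} completely, and then derive Theorem \ref{general} from one additional lemma. That lemma, which Theorem \ref{main} does not need, is the subject of \S\ref{resolving}.

\section{Setup}\label{setup}

We work over $\mathbb{C}$. Throughout, $C$ is a smooth projective curve of genus $g\geq 2$ with canonical bundle $K$, and $S=C_2$. For a line bundle $N$ on $S$ we consider the multiplication maps
\[
\mu_n: H^0(N)\otimes H^0(N^n)\lra H^0(N^{n+1}),\qquad n\geq 1.
\]
An ample, basepoint free $N$ gives a projectively normal embedding if and only if every $\mu_n$ is surjective. Very ampleness is automatic here, since surjectivity makes the embedding by a high power of $N$ factor through the morphism defined by $N$.

\subsection{Symmetric squares}\label{sym}
We use the notation of \cite{sheridan}. Let $\pi:C\times C\to S$ be the quotient map, $\Delta$ the diagonal, and $\delta=\pi(\Delta)$. For a line bundle $L$ on $C$, let $T_L$ and $N_L$ be the symmetric and antisymmetric summands of $\pi_*(L\boxtimes L)$. Thus
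\[
H^0(T_L)=\Sym^2H^0(L),\qquad H^0(N_L)=\wedge^2H^0(L),
\]
where $a\wedge b$ stands for $a\boxtimes b-b\boxtimes a$.

Let $t$ be a local coordinate on $C$ and $e$ a local generator of $L$. Near $\delta$, the sheaves $T_L$ and $N_L$ are generated by $e\boxtimes e$ and $(t_1-t_2)\,e\boxtimes e$, the curve $\delta$ has equation $(t_1-t_2)^2$, and $K_S$ is generated by $d(t_1+t_2)\wedge d(t_1t_2)=(t_1-t_2)\,dt_1\wedge dt_2$. One reads off the standard formulas
\begin{gather*}
\pi^*T_L=L\boxtimes L,\qquad \pi^*N_L=(L\boxtimes L)(-\Delta),\qquad K_S=N_K,\\
T_{L'}\otimes N_L=N_{L'\otimes L},\qquad N_L^2=T_{L^2}(-\delta),
\end{gather*}
the last two being given by multiplication on $C\times C$.

The curve $C_x=\pi(\{x\}\times C)\cong C$ has $\OO_S(C_x)=T_{\OO_C(x)}$. It is ample because its pullback is, and
\[
N_L(-C_x)=N_{L(-x)},\qquad N_L|_{C_x}=L(-x).
\]

\begin{proposition}\label{secant}
A point $\xi\in S$ is a basepoint of $N_L$ if and only if $H^0(L)\to H^0(L|_\xi)$ fails to be surjective. If $L$ is very ample, then $N_L$ is basepoint free and ample, its morphism sends $\xi$ to the Pl\"ucker point of the line spanned by $\xi$, and the restriction $H^0(N_L)\to H^0(L(-x))$ to $C_x$ is surjective.
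\end{proposition}

\begin{proof}
By the local description, the value of $a\wedge b$ at $\xi$ is the determinant of $a|_\xi$ and $b|_\xi$ in the two-dimensional space $H^0(L|_\xi)$. This identifies the basepoints and the morphism. The morphism is finite because a line meets $C$ in finitely many points, so $N_L$ is ample. Finally, if $a(x)=1$ in a trivialization and $b(x)=0$, then $a\wedge b$ restricts to $b$ on $C_x$.
\end{proof}

\subsection{Green's lemma}
The following is \cite[Theorem (4.e.1)]{green}. We include the standard argument to show how little it involves.

\begin{lemma}\label{curve}
Let $A$ and $F$ be line bundles on a smooth connected projective curve $X$, and let $W\subseteq H^0(A)$ be basepoint free. If $h^1(F\otimes A^{-1})\leq \dim W-2$, then $W\otimes H^0(F)\to H^0(A\otimes F)$ is surjective.
\end{lemma}

\begin{proof}
Put $k=\dim W-2$ and $B=K_X\otimes A\otimes F^{-1}$, so that $h^0(B)\leq k$. The kernel $M$ of $W\otimes\OO_X\to A$ has rank $k+1$ and determinant $A^{-1}$. Hence $H^1(M\otimes F)$ is dual to $H^0(\wedge^kM\otimes B)$, and it suffices to show that the latter is zero. An element of it is a tensor $\phi\in\wedge^kW\otimes H^0(B)$ whose value at each $y\in X$ is killed by contraction with the evaluation functional $\mathrm{ev}_y\in W^\vee$. Contracting $\phi$ with $\mathrm{ev}_{y_1}\wedge\dots\wedge\mathrm{ev}_{y_k}$ therefore gives a section of $B$ vanishing at $y_1,\dots,y_k$. For general points $y_i$ this section is zero, and the corresponding wedge products span $\wedge^kW^\vee$. So $\phi=0$.
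\end{proof}

\begin{lemma}\label{surface}
Let $A$ and $F$ be line bundles on $S$, with $A$ ample and basepoint free. If
\[
H^1(F\otimes A^{-1})=0\quad\text{and}\quad h^2(F\otimes A^{-2})\leq h^0(A)-3,
\]
then $H^0(A)\otimes H^0(F)\to H^0(A\otimes F)$ is surjective.
\end{lemma}

\begin{proof}
By Bertini, some $s\in H^0(A)$ cuts out a smooth connected curve $X$. The image $W$ of $H^0(A)$ in $H^0(A|_X)$ is basepoint free of dimension $h^0(A)-1$. The vanishing of $H^1(F\otimes A^{-1})$ shows that $H^0(F)\to H^0(F|_X)$ is surjective, and also that
\[
h^1\big((F\otimes A^{-1})|_X\big)\leq h^2(F\otimes A^{-2})\leq \dim W-2.
\]
By Lemma \ref{curve}, any section of $A\otimes F$ agrees on $X$ with an element of $H^0(A)\cdot H^0(F)$. The difference lies in $s\cdot H^0(F)$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}\label{proofs}

We start with $\mu_1$. The next lemma is an explicit version of Sheridan's argument in \cite[Proposition 9.13]{thesis} and \cite[\S 2]{sheridan}.

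\begin{lemma}\label{quadratic}
Suppose that $L$ embeds $C$ as a projectively normal curve with homogeneous ideal $I$, and put $V=H^0(L)$. Then for $N=N_L$,
\[
\coker(\mu_1)\cong I_4/(I_2\cdot\Sym^2V).
\]
\end{lemma}

\begin{proof}
Write $[f,h]\in\Sym^2(\Sym^2V)$ for the product of $f,h\in\Sym^2V$. Since $H^0(L^2)=\Sym^2V/I_2$, the map $[f,h]\mapsto f\boxtimes h+h\boxtimes f$ presents $H^0(T_{L^2})$ as the quotient of $\Sym^2(\Sym^2V)$ by the span of the $[f,h]$ with $f\in I_2$. Multiplying out on $C\times C$, we find that $\im(\mu_1)\subseteq H^0(T_{L^2})$ is spanned by the elements
\[
(a\wedge b)(c\wedge d)=[ac,bd]-[ad,bc],\qquad a,b,c,d\in V.
\]
The symbol $[ac,bd]$ is already symmetric in $a,c$ and in $b,d$. Dividing $\Sym^2(\Sym^2V)$ by these differences makes it symmetric in all four letters, and so yields $\Sym^4V$. Therefore
\[
H^0(T_{L^2})/\im(\mu_1)\cong\Sym^4V/(I_2\cdot\Sym^2V).
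\]
Now $H^0(N_L^2)$ is the kernel of the restriction $H^0(T_{L^2})\to H^0(L^4)$ to $\delta$, which sends $[f,h]$ to $2fh$. Thus $H^0(N_L^2)/\im(\mu_1)$ corresponds to $I_4/(I_2\cdot \Sym^2V)$.
\end{proof}

The remaining degrees come from splitting the canonical class.

\begin{proposition}\label{higher}
If $C$ is neither hyperelliptic nor trigonal, then for $N=K_S$ the map $\mu_n$ is surjective for all $n\geq 2$.
\end{proposition}

\begin{proof}
No divisor of degree $3$ on $C$ moves in a pencil. Hence $g\geq 5$ and, fixing $x\in C$, the bundle $B=K(-x)$ is very ample by Riemann--Roch. By Proposition \ref{secant}, both $K_S$ and
\[
A=K_S(-C_x)=N_B
\]
are ample and basepoint free. Since $C_x$ is also ample and $n\geq 2$, each of
\[
K_S^n(-C_x)=K_S\otimes (K_S^{n-2}\otimes A),\qquad K_S^n\otimes A^{-1}=K_S\otimes K_S^{n-2}(C_x)
\]
has $H^1=0$ by Kodaira vanishing.

\smallskip
\emph{Restriction to $C_x$.} We have $K_S|_{C_x}=B$ and
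\[
h^1(B^{n-1})\leq 1\leq g-3=h^0(B)-2.
\]
So $H^0(B)\otimes H^0(B^n)\to H^0(B^{n+1})$ is surjective by Lemma \ref{curve}. Sections of $B$ lift to $K_S$ by Proposition \ref{secant}, and sections of $B^n$ lift to $K_S^n$ because $H^1(K_S^n(-C_x))=0$. It follows that, modulo $\im(\mu_n)$, every section of $K_S^{n+1}$ vanishes on $C_x$.

\smallskip
\emph{Sections vanishing on $C_x$.} These form the subspace $H^0(A\otimes K_S^n)$. As $K_S$ is effective, Serre duality gives
\[
h^2(K_S^n\otimes A^{-2})=h^0\big(K_S^{3-n}(-2C_x)\big)\leq h^0(N_{K(-2x)})=\binom{g-2}{2}.
\]
On the other hand, since $g\geq 5$,
\[
h^0(A)=\binom{g-1}{2}=\binom{g-2}{2}+(g-2)\geq \binom{g-2}{2}+3.
\]
Lemma \ref{surface} therefore applies with $F=K_S^n$. It gives $H^0(A\otimes K_S^n)=H^0(A)\cdot H^0(K_S^n)$, which lies in $\im(\mu_n)$ because $H^0(A)\subseteq H^0(K_S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
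Suppose $C$ is not hyperelliptic, trigonal or a smooth plane quintic. Then $K_S$ is ample and basepoint free. The map $\mu_1$ is surjective by Lemma \ref{quadratic} and the theorems of Noether and Petri, and the other $\mu_n$ are surjective by Proposition \ref{higher}.

Conversely, if $C$ is hyperelliptic then each divisor of the $g^1_2$ imposes only one condition on $H^0(K)$, and so is a basepoint of $K_S$. If $C$ is trigonal and not hyperelliptic, a general divisor $p+q+r$ of a $g^1_3$ consists of three distinct collinear points of the canonical curve. By Proposition \ref{secant}, the canonical map of $S$ then identifies $p+q$ with $p+r$.

Finally, let $C\subseteq\mathbb{P}^2$ be a smooth quintic, so that $V=H^0(K)=H^0(\OO_{\mathbb{P}^2}(2))$. An element of $I_2$ pulls back to a plane quartic form vanishing on $C$, which must be zero. So the surjection $\Sym^4V\to H^0(\OO_{\mathbb{P}^2}(8))$ kills $I_2\cdot\Sym^2V$. It does not kill $I_4$, since there are nonzero octics vanishing on $C$. By Lemma \ref{quadratic}, $\mu_1$ is not surjective.
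\end{proof}

The rest of the note concerns Theorem \ref{general}. For $L$ as in that theorem, put $V=H^0(L)$ and $N=N_L$, and define the kernel bundle $M$ by
\begin{equation}\label{kernel}
0\lra M\lra \wedge^2V\otimes\OO_S\lra N\lra 0.
\end{equation}
A plane curve of genus $g\geq2$ lies on no conic, so $\dim V\geq 4$. Riemann--Roch then gives $\deg(L)\geq g+2$.

\begin{lemma}\label{vanishing}
In this situation $H^1(M\otimes N^2)=0$, and $H^2(M\otimes N^k)=0$ for all $k\geq 2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{general}, granting Lemma \ref{vanishing}]
The bundle $N$ is ample and basepoint free. The map $\mu_1$ is surjective by Lemma \ref{quadratic}, and $\mu_2$ is surjective because $H^1(M\otimes N^2)=0$.

Next we claim that $H^1(N^k)=0$ for $k\geq 2$. For $k=2$, use the sequence
\[
0\lra N^2\lra T_{L^2}\lra T_{L^2}|_\delta\cong L^4\lra 0.
\]
It is exact on global sections by projective normality of $C$, and $H^1(T_{L^2})$ is a summand of $H^1(L^2\boxtimes L^2)$, which vanishes since $L^2$ is non-special. The step from $k$ to $k+1$ follows from \eqref{kernel} and $H^2(M\otimes N^k)=0$.

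For $n\geq 3$ we thus have $H^1(N^{n-1})=0$, and also
\[
h^2(N^{n-2})\leq h^0(K_S\otimes N^{-1})=h^0(T_{K\otimes L^{-1}})\leq 1\leq h^0(N)-3.
\]
So $\mu_n$ is surjective by Lemma \ref{surface}. (For $n=3$ this is the estimate used in \cite{sheridan}.)
\end{proof}

\section{Resolving the kernel bundle}\label{resolving}

We prove Lemma \ref{vanishing} by means of an Eagon--Northcott complex. Agostini and Park \cite{ago-park} use the same complex for multiplication maps between sufficiently positive bundles $N_L$, where the relevant cohomology of its terms vanishes. For special $L$ one of those groups is nonzero, and we check instead that a differential is injective on it.

Let $p_1:C\times C\to C$ be the first projection and $\sigma$ the involution of $C\times C$. Put $E_j=\pi_*p_1^*L^j$, a bundle of rank two with fibre $H^0(L^j|_\xi)$ at $\xi$, and write $E=E_1$. Near $\delta$ the bundle $E_j$ has basis $e^j,\,t_1e^j$, so the map $u\wedge v\mapsto u\cdot\sigma^*v-v\cdot\sigma^*u$ identifies $\det E_j$ with $N_{L^j}$. In particular, the evaluation map in \eqref{kernel} is the second exterior power of the surjection $V\otimes\OO_S\to E$.

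The Eagon--Northcott complex of a surjection of vector bundles is exact (see \cite[Theorem A2.10]{eisenbud} or \cite[Lemma 2.1]{ago-park}). In our case its dual begins
\[
0\to N^{-1}\to\wedge^2V^\vee\otimes\OO_S\to\wedge^3V^\vee\otimes E\xrightarrow{\ \partial\ }\wedge^4V^\vee\otimes\Sym^2E,
\]
where $\partial(\alpha\otimes u)=\sum_i(v_i^\vee\wedge\alpha)\otimes v_iu$ for dual bases $v_i$ and $v_i^\vee$ of $V$ and $V^\vee$. Hence $M^\vee\cong\ker(\partial)$.

\begin{proof}[Proof of Lemma \ref{vanishing}]
Put $G=K_S\otimes N^{-2}$. We will show:
\begin{itemize}
\item[$(i)$] $H^0(E\otimes G)=H^0(\Sym^2E\otimes G)=0$;
\item[$(ii)$] $\partial\otimes G$ induces an injection on $H^1$.
\end{itemize}
By $(i)$ we have $H^0(M^\vee\otimes G)=0$. Also $H^0(\im(\partial)\otimes G)=0$, so $H^1(M^\vee\otimes G)$ embeds in the kernel of the map in $(ii)$ and is therefore zero. As $N$ is effective, the lemma then follows by Serre duality.

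Set $B=K\otimes L^{-2}$, which has degree $\leq -6$. Since $\pi^*G=(B\boxtimes B)(\Delta)$, the projection formula gives
\begin{equation}\label{product}
H^i(S,E_j\otimes G)=H^i\big(C\times C,((L^j\otimes B)\boxtimes B)(\Delta)\big).
\end{equation}
The bundle on the right has negative degree on each $\{p\}\times C$, so $H^0(E_j\otimes G)=0$ for all $j$. The multiplication map $m:\Sym^2E\to E_2$ is surjective on fibres, and comparing determinants shows that its kernel is the line bundle $N^3\otimes N_{L^2}^{-1}=N^2\otimes T_L^{-1}$. This gives an exact sequence
\[
0\lra N_{K\otimes L^{-1}}\lra \Sym^2E\otimes G\lra E_2\otimes G\lra 0.
\]
Since $h^1(L)\leq 1$ we have $\wedge^2H^0(K\otimes L^{-1})=0$, and $(i)$ follows.

For $(ii)$, the inclusion $\OO\subseteq\OO(\Delta)$, the K\"unneth formula and \eqref{product} give maps
\[
\iota_j:H^0(L^j\otimes B)\otimes H^1(B)=H^1\big((L^j\otimes B)\boxtimes B\big)\lra H^1(E_j\otimes G).
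\]
The map $\iota_2$ is injective, because $(K\boxtimes B)(\Delta)|_\Delta\cong B$ has no sections. The map $\iota_1$ is surjective: its Serre dual
\[
H^1\big((L\boxtimes L^2)(-\Delta)\big)\lra H^1(L\boxtimes L^2)
\]
is injective because $H^0(L)\otimes H^0(L^2)\to H^0(L^3)$ is surjective.

On $C\times C$, the composite $m\partial$ is given by multiplication by the sections $p_1^*v_i$. So on $H^1$ we have $m\partial\circ\iota_1=\iota_2\circ(\kappa\otimes \mathrm{id}_{H^1(B)})$, where
\begin{align*}
\kappa:\wedge^3V^\vee\otimes H^0(K\otimes L^{-1})&\lra\wedge^4V^\vee\otimes H^0(K),\\
\alpha\otimes\eta&\longmapsto\textstyle\sum_i(v_i^\vee\wedge\alpha)\otimes v_i\eta.
\end{align*}
It is therefore enough to see that $\kappa$ is injective. If $L$ is non-special its source is zero. Otherwise $H^0(K\otimes L^{-1})$ is spanned by a single $\eta\neq0$, and the sections $v_i\eta$ are linearly independent. Then $\kappa(\alpha\otimes\eta)=0$ forces $v_i^\vee\wedge\alpha=0$ for every $i$, and hence $\alpha=0$ because $\dim V\geq 4$.
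\end{proof}

\begin{thebibliography}{99}

\bibitem{ago-park} D. Agostini and J. Park, \emph{Determinantal ideals of secant varieties}, arXiv:2510.01895.

\bibitem{acgh} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of Algebraic Curves, Vol. I}, Springer, 1985.

\bibitem{eisenbud} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{gall-purna} F. J. Gallego and B. P. Purnaprajna, \emph{Projective normality and syzygies of algebraic surfaces}, J. Reine Angew. Math. \textbf{506} (1999), 145--180.

\bibitem{green} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. \textbf{19} (1984), 125--171.

\bibitem{green-laz} M. Green and R. Lazarsfeld, \emph{On the projective normality of complete linear series on an algebraic curve}, Invent. Math. \textbf{83} (1986), 73--90.

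\bibitem{niu-wei} W. Niu and P. Y. Wei, \emph{Generalizing Green's syzygy theorems to symmetric products of curves}, arXiv:2610.16350.

\bibitem{thesis} J. Sheridan, \emph{Divisor varieties and syzygies of symmetric products of curves}, Ph.D. thesis, Stony Brook University, 2020.

\bibitem{sheridan} J. Sheridan, \emph{Projective normality of canonical symmetric squares}, arXiv:2211.08313.

\bibitem{yoon-seo} C. Yoon and H. Seo, \emph{The secant variety and syzygies of the Hilbert scheme of two points}, arXiv:2403.07315.

\end{thebibliography}

\end{document}
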